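\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Random monomial orders and codimension growth]
{Random monomial orders and the codimension growth of group graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be an associative algebra graded by a finite group $G$, with
identity component $W_e$. Aljadeff proved the inequality
$\exp(W)\leq |G|^2\exp(W_e)$, conjectured by Bahturin and Zaicev, for
PI-algebras in characteristic zero by means of graded Kemer theory. We
give a short proof which starts from the definition of the codimensions
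and counts a monomial basis chosen at random. It uses no structure
theory, works over every field, and gives
$\exp_G(W)\leq [G:K]^2\exp_K(W_K)$ for every subgroup $K$ of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an associative algebra over a field $F$, graded by a finite
group $G$. Write $\exp(W)=\limsup_n\sqrt[n]{c_n(W)}$, where $c_n(W)$ is
the $n$-th codimension of $W$. For a PI-algebra in characteristic zero
the limit exists \cite{GZ}, so this is the usual exponent. This paper
concerns the following conjecture of Bahturin and Zaicev \cite{BZ}.

\begin{conjecture}\label{conj}
If $W$ is PI and $F$ has characteristic zero, then
$$
\exp(W)\leq |G|^2\exp(W_e).
$$
\end{conjecture}

Aljadeff settled the affine case in \cite{Al1} and the general case in
\cite{Al2}. His proof, the only one known to us, rests on the graded
representability theorem \cite{AB}, the Giambruno--Zaicev formula for
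the exponent \cite{GZ}, and the classification of graded simple algebras
\cite{BSZ}. We give a proof that needs none of these results, and in
which the two hypotheses of the conjecture play no role.

\begin{theorem}\label{thm:BZ}
For every associative algebra $W$ over any field, graded by a finite
group $G$, we have $\exp(W)\leq |G|^2\exp(W_e)$.
\end{theorem}

The proof has two ingredients. The first is an ordering of the
multilinear monomials by random weights. It turns a codimension into the
probability that a monomial cannot be expressed through lighter ones.
The second is to cut a monomial at all places where its initial segment
has a given degree $g\in G$. The pieces between the cuts have degree
$e$, so the identities of $W_e$ apply to them. The weights are chosen so
that the $|G|$ ways of cutting produce \emph{independent} events, and the
theorem follows by multiplying their probabilities.

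Bounding codimensions by counting the monomials that cannot be rewritten
in a given order goes back to Latyshev's proof \cite{La} of Regev's
theorem \cite{Re}. Bahturin, Giambruno and Riley \cite{BGR} combined
that method with the cutting just described to bound $c_n(W)$ in terms
of $|G|$ and the degree of an identity of $W_e$. Cutting along all the
cosets of a subgroup is taken from \cite{Al2}, where it is applied to a
product in a finite dimensional algebra. Counting a greedily chosen set
by randomizing the order is a familiar device in combinatorics, as in
the probabilistic proof of Tur\'an's theorem \cite{AS}. What we add is
the choice of weights and the resulting product inequality, Lemma
\ref{lem:product}.

In Section \ref{sec:prelim} we express the codimensions as probabilities
and state a more general theorem, for an arbitrary subgroup of $G$. It
is proved in Section \ref{sec:proof}, which completes the proof of
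Theorem \ref{thm:BZ}. Section \ref{sec:fd} is independent of that proof.
It gives a short argument for the structural inequality to which the
conjecture is reduced in \cite{Al2}.

\section{Preliminaries and translation of the problem to probabilities}
\label{sec:prelim}

Let $x_{i,g}$, for $i\geq1$ and $g\in G$, be free variables with
$x_{i,g}$ of degree $g$. Let $\id_G(W)$ be the ideal of polynomials that
vanish whenever each $x_{i,g}$ is evaluated in $W_g$. Given
$\bg=(g_1,\ldots,g_n)\in G^n$, abbreviate $x_{i,g_i}$ to $x_i$, and let
$P_{\bg}(W)$ be the span, modulo $\id_G(W)$, of the $n!$ monomials
$x_{\sigma(1)}\cdots x_{\sigma(n)}$. The graded codimensions and the
graded exponent are
$$
c_n^G(W)=\sum_{\bg\in G^n}\dim P_{\bg}(W),\qquad
\exp_G(W)=\limsup_{n\to\infty}\sqrt[n]{c_n^G(W)}.
$$
We put $c_0^G(W)=1$. For the trivial group these are the ordinary
$c_n(W)$ and $\exp(W)$. A multilinear polynomial is an identity of $W$
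exactly when it vanishes on homogeneous elements. Hence the space of
ordinary multilinear polynomials of degree $n$, modulo identities,
embeds in $\bigoplus_{\bg}P_{\bg}(W)$, and
\begin{equation}\label{eq:ordinary}
c_n(W)\leq c_n^G(W).
\end{equation}

Fix $\bg\in G^n$ with $n\geq1$. Let
$\xi=(\xi_{i,j})_{0\leq i\leq n,\ 1\leq j\leq n+1}$ be an array of
independent random numbers, each uniform in $[0,1]$.

\begin{definition}
The \emph{weight} of the monomial $x_{\sigma(1)}\cdots x_{\sigma(n)}$ is
$$
\xi_{0,\sigma(1)}+\xi_{\sigma(1),\sigma(2)}+\cdots+
\xi_{\sigma(n-1),\sigma(n)}+\xi_{\sigma(n),n+1}.
$$
The monomial is \emph{standard for $W$} if its image in $P_{\bg}(W)$ is
not in the span of the monomials of smaller weight. We denote by
$\rho_W(\bg)$ the probability that $x_1x_2\cdots x_n$ is standard for
$W$. For the empty sequence we put $\rho_W(\emptyset)=1$.
\end{definition}

Thus each pair of neighbouring letters contributes to the weight, and
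the indices $0$ and $n+1$ mark the two ends of the word.

\begin{lemma}\label{lem:prob}
For every $n\geq0$ we have
$\displaystyle c_n^G(W)=n!\sum_{\bg\in G^n}\rho_W(\bg)$.
\end{lemma}

\begin{proof}
Let $n\geq1$. The weights of different monomials are different linear
forms in $\xi$, so with probability one they take distinct values. The
standard monomials then form a basis of $P_{\bg}(W)$. Renumbering the
variables, while keeping their degrees, preserves both the graded
identities and the distribution of $\xi$. Therefore
$x_{\sigma(1)}\cdots x_{\sigma(n)}$ is standard with probability
$\rho_W(g_{\sigma(1)},\ldots,g_{\sigma(n)})$. Taking the expected number
of standard monomials gives
$$
\dim P_{\bg}(W)=\sum_{\sigma}\rho_W(g_{\sigma(1)},\ldots,g_{\sigma(n)}).
$$
Now sum over $\bg$.
\end{proof}

For a subset $C\subseteq G$ write $W_C=\bigoplus_{g\in C}W_g$. If $K$ is
a subgroup, then $W_K$ is a $K$-graded algebra. By \eqref{eq:ordinary},
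Theorem \ref{thm:BZ} follows from the case $K=\{e\}$ of our main result.

\begin{theorem}\label{thm:main}
Let $W$ be an associative algebra over any field, graded by a finite
group $G$, and let $K$ be any subgroup of $G$. Then
$$
\exp_G(W)\leq [G:K]^2\exp_K(W_K).
$$
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $\bg\in G^n$ put $p_0=e$ and $p_i=g_1\cdots g_i$. The left cosets
$C\in G/K$ partition $\{0,\ldots,n\}$ into the sets
$I_C=\{i: p_i\in C\}$. If $I_C=\{i_0<\cdots<i_r\}$, put
$$
\bk_C=(p_{i_0}^{-1}p_{i_1},\ \ldots,\ p_{i_{r-1}}^{-1}p_{i_r})\in K^r.
$$
When $|I_C|\leq1$, we let $\bk_C$ be the empty sequence.

\begin{lemma}\label{lem:product}
For every $\bg\in G^n$ we have
$\displaystyle\rho_W(\bg)\leq\prod_{C\in G/K}\rho_{W_K}(\bk_C)$.
\end{lemma}

\begin{proof}
Cosets with $|I_C|\leq1$ contribute the factor $1$. Consider any other
coset $C$, with $I_C=\{i_0<\cdots<i_r\}$ and $\bk_C=(k_1,\ldots,k_r)$.
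Cutting at the positions in $I_C$ gives
$$
x_1\cdots x_n=u\,y_1\cdots y_r\,v,\qquad
y_b=x_{i_{b-1}+1}\cdots x_{i_b},
$$
where $u$ and $v$ may be empty and $y_b$ has degree $k_b\in K$. Define a
subarray $\eta$ of $\xi$ by
$$
\eta_{a,b}=\xi_{i_a,\;i_{b-1}+1}\qquad(0\leq a\leq r,\ 1\leq b\leq r+1).
$$
Its entries are independent and uniform in $[0,1]$. Use $\eta$ to weigh
the multilinear monomials in variables $z_1,\ldots,z_r$ of degrees
$k_1,\ldots,k_r$. Let $E_C$ be the event that $z_1\cdots z_r$ is
standard for $W_K$. Its probability is $\rho_{W_K}(\bk_C)$.

Permuting the blocks $y_b$ changes neighbours only at the cuts. More
precisely, the $\xi$-weight of $u\,y_{\tau(1)}\cdots y_{\tau(r)}\,v$ is
$$
\sum_{i\notin I_C}\xi_{i,i+1}\;+\;
\bigl(\eta_{0,\tau(1)}+\eta_{\tau(1),\tau(2)}+\cdots+\eta_{\tau(r),r+1}\bigr),
$$
which is the $\eta$-weight of $z_{\tau(1)}\cdots z_{\tau(r)}$ plus a
term independent of $\tau$.

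If $E_C$ fails, a graded identity of $W_K$ expresses $z_1\cdots z_r$ as
a linear combination of lighter monomials. Substitute $y_b$ for $z_b$,
and multiply by $u$ on the left and by $v$ on the right. The result is a
graded identity of $W$ which expresses $x_1\cdots x_n$ as a linear
combination of lighter monomials. So $x_1\cdots x_n$ can be standard for
$W$ only if all the events $E_C$ occur.

Finally, $E_C$ depends only on the rows of $\xi$ indexed by $I_C$. The
sets $I_C$ are disjoint, so the events $E_C$ are independent.
\end{proof}

It remains to sum this inequality over $\bg$. Write $m=[G:K]$ and
$c_r=c_r^K(W_K)$. We may assume that $\exp_K(W_K)$ is finite. Take any
real $\lambda>\exp_K(W_K)$, and choose $M\geq1$ such that
\begin{equation}\label{eq:M}
c_r\leq M\lambda^r\quad\text{and}\quad |K|\,r\,c_{r-1}\leq M\lambda^r
\qquad\text{for all } r\geq1.
\end{equation}

The map $\bg\mapsto(p_1,\ldots,p_n)$ is a bijection of $G^n$. Fix a
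sequence of cosets $(C_1,\ldots,C_n)$, and let $n_C$ be the number of
times $C$ occurs in it. We sum $\prod_C\rho_{W_K}(\bk_C)$ over all
choices of $p_1\in C_1,\ldots,p_n\in C_n$. Since $\bk_C$ involves only
the $p_i$ with $i\in I_C$, this sum is a product with one factor for
each coset. Lemma \ref{lem:prob}, applied to $W_K$, evaluates the
factors.
\begin{enumerate}
\item If $C=K$, then $i_0=0$ and $p_{i_0}=e$. The sequence $\bk_C$ runs
once through $K^{n_C}$, and the factor is $c_{n_C}/n_C!$.
\item If $C\neq K$ and $n_C\geq1$, then $p_{i_0}$ takes $|K|$ values.
For each of them $\bk_C$ runs once through $K^{n_C-1}$, and the factor
is $|K|\,c_{n_C-1}/(n_C-1)!$.
\item If $C\neq K$ and $n_C=0$, the factor is $1$.
\end{enumerate}
By \eqref{eq:M}, the factor is at most $M\lambda^{n_C}/n_C!$ in every
case. Lemmas \ref{lem:prob} and \ref{lem:product} now give
$$
c_n^G(W)\;\leq\;M^m\lambda^n\sum_{(C_1,\ldots,C_n)}\frac{n!}{\prod_C n_C!}
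\;\leq\;M^m\lambda^n m^{2n},
$$
because the sum has $m^n$ terms and each is a multinomial coefficient,
at most $m^n$. Hence $\exp_G(W)\leq m^2\lambda$. Letting $\lambda$
decrease to $\exp_K(W_K)$ proves Theorem \ref{thm:main}, and with it
Theorem \ref{thm:BZ}. \qed

\begin{remark}
We did not assume that $W$ is PI. If $W_e$ is PI, then $\exp(W_e)$ is
finite by \cite{Re}, so Theorem \ref{thm:BZ} gives $c_n(W)<n!$ for large
$n$. This recovers the theorem of Bergen and Cohen \cite{BC} that $W$ is
then PI as well.
\end{remark}

\section{The subgroup inequality for finite dimensional algebras}
\label{sec:fd}

In \cite{Al2} the subgroup inequality is stated for a structural
invariant instead of the graded exponent. We prove that form here, so as
to cover both main statements of \cite{Al2}.

Let $F$ be algebraically closed of characteristic zero, and let $A$ be a
finite dimensional $G$-graded algebra. Its radical $J$ is graded
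\cite{CM}, and $A=S\oplus J$ for a graded semisimple subalgebra $S$
\cite{SV}, which is a direct sum of $G$-simple components. The invariant
$\exp_G^{Conj}(A)$ is the largest value of $\dim B_1+\cdots+\dim B_l$
over sequences of distinct components with $B_1JB_2\cdots JB_l\neq0$,
and is $0$ if $S=0$. It does not depend on the choice of $S$. Allowing
repeated components, each counted once, gives the same number, since
repetitions can be absorbed in $J$.

\begin{theorem}[\cite{Al2}]\label{thm:fd}
For every subgroup $K$ of $G$,
$$
\exp_G^{Conj}(A)\leq [G:K]^2\exp_K^{Conj}(A_K).
$$
\end{theorem}

Aljadeff and Giambruno \cite{AG} showed that
$\exp_G^{Conj}(A)=\exp_G(A)$, so this is a special case of Theorem
\ref{thm:main}. The direct proof below avoids their theorem. It keeps
the averaging over cosets from \cite{Al2}, and replaces the long
monomials and the double coset count used there by a dimension formula.

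First, $S_K$ is semisimple. Indeed, if $x$ lies in its radical and
$s\in S$, then $xs$ is the sum of a nilpotent element of $S_K$ and of
homogeneous elements of degrees outside $K$. So $xs$ has trace zero in
the regular representation of $S$, and $x=0$ because the trace form of
$S$ is nondegenerate. We may therefore compute $\exp_K^{Conj}(A_K)$ from
$A_K=S_K\oplus J_K$.

We use the graded Wedderburn--Artin theorem \cite[Chapter 2]{NV} in the
following form. If $B$ is a finite dimensional graded simple algebra
with $1$, and $f$ is a primitive idempotent of $B_e$, then $fB$ is a
minimal graded right ideal. It is free of some rank $d$ over $D=fBf$,
and $B\cong M_d(D)$. In particular,
\begin{equation}\label{eq:dim}
\dim B=(\dim fB)^2/\dim fBf .
\end{equation}

\begin{lemma}\label{lem:corner}
Let $B$ be a $G$-simple component of $S$ and $f$ a primitive idempotent
of $B_e$. Suppose that $V=(fB)_C\neq0$, where $C\in G/K$. Then there are
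homogeneous $a,b\in B$, with $\deg a\in C$ and $\deg b=(\deg a)^{-1}$,
and a $K$-simple component $R$ of $B_K$, such that
$$
ab=f,\qquad ba\in R,\qquad \dim R\geq(\dim V)^2/\dim fBf .
$$
\end{lemma}

\begin{proof}
Take any nonzero homogeneous $a\in V$. Minimality gives $aB=fB$, so
$ab=f$ for some $b\in Bf$ of degree $(\deg a)^{-1}$. Then $f'=ba$ is an
idempotent, and $x\mapsto bxa$ is an isomorphism $fBf\to f'Bf'$ which
matches the identity components. Hence $f'$ is primitive in $B_e$. The
units of the $K$-simple components of $B_K$ are central in $B_e$, so
$f'$ lies in a single component $R$. Left multiplication by $b$ embeds
$V$ in $f'B_K=f'R$. Thus $\dim f'R\geq\dim V$, while
$\dim f'Rf'\leq\dim fBf$. Now apply \eqref{eq:dim} to $R$ and $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Assume $S\neq0$ and let $B_1,\ldots,B_l$ attain $\exp_G^{Conj}(A)$. The
unit of $B_t$ is a sum of primitive idempotents of $(B_t)_e$. So there
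are primitive idempotents $f_t\in(B_t)_e$ and homogeneous $v_t\in J$
with
$$
f_1v_1f_2\cdots v_{l-1}f_l\neq0.
$$
Put $h_1=e$ and $h_t=\deg(v_1\cdots v_{t-1})$, and for $C\in G/K$ put
$V_{t,C}=(f_tB_t)_{h_t^{-1}C}$.

Fix $C$. For every $t$ with $V_{t,C}\neq0$, take $a_t,b_t,R_t$ from
Lemma \ref{lem:corner} and write $f_t=a_t(b_ta_t)b_t$ in the product
above. The part of the product preceding $b_ta_t\in R_t$ has degree
$h_t\deg a_t\in C$. Hence the part between two consecutive factors of
this kind has degree in $K$. It also contains one of the $v_j$, so it
lies in $J_K$. The components $R_t$ are distinct, and therefore
$$
\exp_K^{Conj}(A_K)\geq\sum_{t=1}^{l}\frac{(\dim V_{t,C})^2}{\dim f_tB_tf_t}.
$$
Sum over the $m=[G:K]$ cosets. Since $\sum_C\dim V_{t,C}=\dim f_tB_t$,
the Cauchy--Schwarz inequality and \eqref{eq:dim} yield
\[
m\exp_K^{Conj}(A_K)\geq\sum_{t=1}^{l}\frac{(\dim f_tB_t)^2}{m\dim f_tB_tf_t}
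=\frac1m\exp_G^{Conj}(A).\qedhere
\]
\end{proof}

\end{document}
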